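\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\VV}{\mathbf V}
\newcommand{\oo}{\mathbf o}
\newcommand{\rr}{\mathbf r}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{GLOBAL CONVERGENCE AND OPTIMAL RATES OF THE SCALAR REDUCTION ALGORITHM FOR WEAKLY COUPLED HAMILTON--JACOBI SYSTEMS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
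We consider the algorithm of Siconolfi and Zabad, which solves a critical weakly coupled system of $m$ Hamilton--Jacobi equations on $\T^N$ through scalar discounted equations. We prove that it yields the critical value and a critical solution from any continuous initial datum, at any level, and with no convexity assumption. After $n$ iterations the residual is $o(n^{-\gamma})$, where $\gamma=\frac1{2m}$ for Hamiltonians locally Lipschitz in the momentum, $\gamma=\frac1{m+1}$ for convex ones, and $\gamma=\max\{\frac1{N+1},\frac{N+2}{(m+1)N+2}\}$ if moreover the initial datum is a subsolution. We show that the first rate is optimal for $N\ge4$, and the other two for $N\ge2$.
\end{abstract}

\section{Introduction}

The subject of this paper is the iterative solution of the weakly coupled system
\[
H_i(x,Du_i)+\sum_{j=1}^m a_{ij}u_j(x)=\alpha\qquad\text{in }\T^N,\quad i\in\{1,\dots,m\}.
\]
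The Hamiltonians are continuous and coercive. The matrix $A=(a_{ij})$ is irreducible, has nonpositive off--diagonal entries, and its rows sum to zero. Viscosity solutions exist for exactly one value $\beta$ of the constant $\alpha$, called critical, and in general they are not unique even up to constants. We refer to \cite{CLLN,MT} for the first results on this problem and to \cite{DZ} for the related weak KAM theory.

Siconolfi and Zabad proposed in \cite{SZ} a procedure of Gauss--Seidel type. The equations are solved one after the other, each as a scalar discounted equation in which the remaining unknowns keep their latest values. They proved convergence to a critical solution under three conditions: the $H_i$ are convex in the momentum, the procedure is run at the level $\beta$, and it is started from a critical subsolution. The iterates are then monotone and do not move on the Aubry set. Thus $\beta$ and a critical subsolution must be known in advance, and the argument gives no rate. In \cite[Remark 3.4]{SZ} they also suggested that the speed of divergence at a supercritical level should carry information on $\beta$. We know of no later work on the convergence of this algorithm.

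Our first result, Theorem \ref{conv}, removes all three conditions. For any $\alpha$ and any continuous initial datum, the iterates drift at a speed which is an explicit multiple of $\alpha-\beta$. Once the drift is subtracted, they converge to a critical solution, provided the components are read with suitable delays depending only on $A$. We characterize the matrices for which no delay is needed. By contrast, solutions of the time--dependent problem need not converge in this generality, even for a single equation \cite{BS}.

We then turn to the speed of the algorithm. The distance to the limit can decay arbitrarily slowly, already in the setting of \cite{SZ}, see Remark \ref{slow}. The residual, namely the error with which the $n$--th iterate solves the system, does have a universal rate. By Theorem \ref{rate} it is $o(n^{-\gamma})$, with $\gamma$ as follows.
\begin{center}
\renewcommand{\arraystretch}{1.5}
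\begin{tabular}{llcc}
Hamiltonians & initial datum & $\gamma$ & optimal for\\ \hline
locally Lipschitz in $p$ & arbitrary & $\frac1{2m}$ & $N\ge4$\\
convex in $p$ & arbitrary & $\frac1{m+1}$ & $N\ge2$\\
convex in $p$ & subsolution & $\max\big\{\frac1{N+1},\frac{N+2}{(m+1)N+2}\big\}$ & $N\ge2$
\end{tabular}
\end{center}
The last line is precisely the setting of \cite{SZ}. Optimality, proved in Theorem \ref{sharp}, has the following meaning: for any $m\ge2$ and any sequence $\eps_n\to0$ there is a single system, with an initial datum, whose residual is at least $\eps_nn^{-\gamma}$ infinitely often. For any matrix with $a_{ij}a_{ji}\neq0$ for some $i\ne j$, the table holds, optimality included, with $m$ replaced by $2$.

An iteration of the algorithm is built from resolvents, and is nonexpansive for the uniform norm. Rates for compositions of such maps are known in uniformly convex spaces, see \cite{ALN}, but the uniform norm is not of this kind. In a general normed space the rate $n^{-1/2}$ holds for a nonexpansive map averaged with the identity \cite{BB,CSV}. This is a different algorithm, and our examples show that the bound fails for the one at hand.

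Section \ref{prelim} fixes the assumptions and collects some standard facts. Convergence is proved in Section \ref{reduction}, the rates in Section \ref{rates}, and their optimality in Section \ref{optimal}. The appendix contains an elementary geometric construction.

\section{Preliminaries}\label{prelim}

\subsection{Notations and basic results}

Bold letters stand for elements of $\R^m$ and for $\R^m$--valued functions, which are ordered componentwise. We set $\one=(1,\dots,1)$, and $\|\cdot\|$ is the supremum norm over all points and components. Solutions, subsolutions and supersolutions are continuous and meant in the viscosity sense. We write $D^+u$, $D^-u$ for the super and subdifferential.

We use the following classical facts, see \cite{BCD,Barles}. Let $F(x,p)$ be continuous on $\T^N\times\R^N$, and let $f$ be continuous. If $F$ is coercive in $p$, uniformly in $x$, then the subsolutions of $F(x,Du)=C$ are equi--Lipschitz, and $u+F(x,Du)=f$ has a unique solution. If $F$ is convex in $p$, then a Lipschitz function is a subsolution of $F(x,Du)=f$ if and only if it is so almost everywhere. If $F$ is affine in $p$, the same holds for supersolutions.

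We need the usual comparison argument in the following form.

\begin{lemma}\label{doubling}
Let $F,f,g$ be continuous, $u$ a Lipschitz subsolution of $F(x,Du)=f$, and $v$ a supersolution of $F(x,Dv)=g$.
\begin{itemize}
\item[(i)] We have $g\le f$ at any maximum point of $u-v$.
\item[(ii)] If $u,v$ are $L$--Lipschitz and every $F(x,\cdot)$ is $S$--Lipschitz on $\{|p|\le L\}$, then $g(x)-f(x)\le S|p|$ for all $x$ and $p\in D^+(u-v)(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $p\in D^+(u-v)(x_0)$, and let $\phi\in C^1$ be such that $D\phi(x_0)=p$ and $u-v-\phi$ has a strict local maximum at $x_0$. The function $u(x)-v(y)-\phi(x)-|x-y|^2/(2\eps)$ has local maximizers $(x_\eps,y_\eps)\to(x_0,x_0)$. Since $u$ is Lipschitz, $(x_\eps-y_\eps)/\eps$ converges along a subsequence to some $p'$. In the limit
\[
F(x_0,p'+p)\le f(x_0),\qquad F(x_0,p')\ge g(x_0).
\]
Taking $p=0$ gives (i). Under the assumptions of (ii), both $p'$ and $p'+p$ have norm at most $L$, and we subtract the two inequalities.
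\end{proof}

\subsection{Setting of the problem}

Let $m\ge2$. We consider the systems
\begin{equation}\label{HJ}\tag{HJ$\alpha$}
H_i(x,Du_i)+\sum_{j=1}^m a_{ij}u_j=\alpha\qquad\text{in }\T^N,\quad i\in\{1,\dots,m\}.
\end{equation}
We always assume that, for every $i$,
\begin{itemize}
\item[(H1)] $H_i:\T^N\times\R^N\to\R$ is continuous;
\item[(H2)] $\min_xH_i(x,p)\to+\infty$ as $|p|\to+\infty$.
\end{itemize}
The rates require one of the following conditions, of which the second implies the first:
\begin{itemize}
\item[(H3)] every $H_i$ is locally Lipschitz in $p$, uniformly in $x$;
\item[(H4)] every $H_i$ is convex in $p$.
\end{itemize}
The graph of $A$ has vertices $1,\dots,m$ and an edge from $i$ to $j\ne i$ when $a_{ij}\neq0$. We assume
\begin{itemize}
\item[(A)] $a_{ij}\le0$ for $i\ne j$, $A\one=0$, and the graph of $A$ is strongly connected.
\end{itemize}
Then $a_{ii}>0$. By the Perron--Frobenius theorem, $\ker A=\R\one$ and there is a unique probability vector $\oo$ with $\oo A=0$. Its components are positive, and $\operatorname{Im}A=\oo^\perp$.

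The next fact is known, see \cite{CLLN,MT,DZ}. We recall the argument to make clear that convexity plays no role in it.

\begin{proposition}\label{critical}
There is $\beta\in\R$ such that \eqref{HJ} has a solution for $\alpha=\beta$. If \eqref{HJ} has a subsolution then $\alpha\ge\beta$, and if it has a supersolution then $\alpha\le\beta$.
\end{proposition}

\begin{proof}
For $\eps>0$, map $\mathbf f$ to the solution $\uu$ of the equations $(\eps+a_{ii})u_i+H_i(x,Du_i)=-\sum_{j\ne i}a_{ij}f_j$. This is a contraction of the ball $\eps\|\mathbf f\|\le\max_{i,x}|H_i(x,0)|$. Let $\uu^\eps$ be its fixed point. The $H_i$ are bounded below, so $A\uu^\eps$ is bounded above uniformly in $\eps$. It is then bounded, because $\oo\cdot A\uu^\eps=0$. Hence the $\uu^\eps$ are equi--Lipschitz and the differences $u^\eps_i-u^\eps_j$ are bounded. Along a subsequence, $\uu^\eps-u^\eps_1(0)\one$ converges to a solution $\VV$ at the level $\beta=-\lim\eps u_1^\eps(0)$.

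Let $\uu$ be a subsolution of \eqref{HJ}, and let $(i,x)$ maximize $u_i(x)-V_i(x)$. Lemma \ref{doubling} gives $0\le(A(\uu-\VV))_i(x)\le\alpha-\beta$. Supersolutions are treated symmetrically.
\end{proof}

Solutions and subsolutions at the level $\beta$ are called critical. The behavior of the algorithm depends on three integers attached to $A$. By a cycle we mean a simple directed cycle of its graph.

\begin{definition}
An edge from $i$ to $j$ is an \emph{ascent} if $j>i$. Its \emph{lag} is $i-j+m$ if it is an ascent, and $i-j$ otherwise. The \emph{weight} of a cycle is the number of its ascents. We define:
\begin{itemize}
\item $d$, the greatest common divisor of the weights of all cycles;
\item $\ell$, the least integer such that the weights of the cycles with at most $\ell$ edges have greatest common divisor $d$;
\item $\lambda=\lceil m/\bar r\rceil$, where $\bar r\le m-1$ is the largest lag of an edge.
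\end{itemize}
\end{definition}

The lags along a cycle of weight $q\ge1$ add up to $qm$. Therefore $2\le\lambda\le\ell\le m$.

\begin{rem}\label{matrices}
If $a_{ij}a_{ji}\ne0$ for some $i\ne j$, then $d=1$ and $\lambda=\ell=2$. This covers the case $m=2$ and all symmetric matrices. If the only edges go from $i$ to $i-1$ modulo $m$, then $d=1$ and $\lambda=\ell=m$.
\end{rem}

\section{Scalar reduction}\label{reduction}

Let $\alpha\in\R$ and let $\vv_0:\T^N\to\R^m$ be continuous. The algorithm of \cite{SZ} defines $\vv_n=(v_n^1,\dots,v_n^m)$, for $n\ge1$, by solving in the order $i=1,\dots,m$ the discounted equations
\begin{equation}\label{algo}
a_{ii}v_n^i+H_i(x,Dv_n^i)+\sum_{j<i}a_{ij}v_n^j+\sum_{j>i}a_{ij}v_{n-1}^j=\alpha .
\end{equation}

It is convenient to list all the components in a single sequence, $w_{nm+i}=v_n^i$. For integers $s\equiv i$ and $t\equiv j$ modulo $m$, we set
\[
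F_s=\frac{H_i-\beta}{a_{ii}},\qquad
P_{st}=\begin{cases}-a_{ij}/a_{ii}&\text{if }s-m<t<s,\\0&\text{otherwise,}\end{cases}
\qquad (Pw)_s=\sum_tP_{st}w_t .
\]
The matrix $P$ is stochastic, and for $\alpha=\beta$ the algorithm reads
\begin{equation}\label{orbit}
w_s+F_s(x,Dw_s)=(Pw)_s\qquad\text{for }s>m .
\end{equation}
We write $s\to t$ if $P_{st}>0$. In this case $s-t$ is the lag of the corresponding edge. If $s$ is congruent to a vertex of a cycle with $k$ edges and weight $q$, going around the cycle gives a path
\begin{equation}\label{lift}
s=s_0\to s_1\to\dots\to s_k=s-qm .
\end{equation}

A sequence of functions which satisfies \eqref{orbit} on a range of indices is called an \emph{orbit} on that range. \emph{Suborbits} and \emph{superorbits} are defined by the corresponding viscosity inequalities. These notions are invariant under the shift $s\mapsto s+m$, and critical (sub)solutions are the same as $m$--periodic (sub)orbits.

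\begin{lemma}\label{comparison}
Let $z=\underline w-\overline w$ be the difference of a suborbit and a superorbit. Then $z_s\le(Pz)_s$ at any maximum point of $z_s$. In particular
\[
\max z_s\le\max_{s-m<t<s}\ \max z_t .
\]
\end{lemma}

\begin{proof}
The function $\underline w_s$ is Lipschitz by (H2), so Lemma \ref{doubling}(i) applies.
\end{proof}

Let $\alpha=\beta$. Comparison with a critical solution shows that $(\vv_n)$ is bounded. By (H2), the $w_s$ with $s>m$ then have a common Lipschitz constant, which we denote by $L$. Comparison of $w$ with its shifts shows that
\begin{equation}\label{mono}
n\mapsto\|\vv_{n+k}-\vv_n\|\quad\text{is nonincreasing for every }k\ge1 .
\end{equation}

\subsection{Convergence of the algorithm}

We define $\rr\in\R^m$ by $r_i=-\sum_{j>i}a_{ij}$. Since $\rr\ge0$ and $r_1=a_{11}$, we have $\oo\cdot\rr>0$. As $\operatorname{Im}A=\oo^\perp$, we can fix $\mathbf b\in\R^m$ with
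\[
A\mathbf b=(\oo\cdot\rr)\one-\rr .
\]
We define the \emph{delay} $\sigma_j\in\{0,\dots,d-1\}$ as the residue modulo $d$ of minus the number of ascents of a walk from $1$ to $j$. It does not depend on the walk, because closed walks decompose into cycles. For every edge from $i$ to $j$,
\begin{equation}\label{delay}
\sigma_j\equiv\sigma_i\ \text{ if }j<i,\qquad \sigma_j\equiv\sigma_i-1\ \text{ if }j>i\qquad(\mathrm{mod}\ d).
\end{equation}

\begin{theorem}\label{conv}
Assume {\rm(H1), (H2), (A)}. Let $(\vv_n)$ be given by \eqref{algo}, with any $\alpha\in\R$ and any continuous $\vv_0$. Set
\[
c=\frac{\alpha-\beta}{\oo\cdot\rr},\qquad\uu_n=\vv_n-c\,(n\one+\mathbf b).
\]
\begin{itemize}
\item[(i)] The functions $(u^1_{nd+\sigma_1},\dots,u^m_{nd+\sigma_m})$ converge uniformly to a critical solution.
\item[(ii)] The differences $\vv_{n+d}-\vv_n$ converge uniformly to $cd\one$. Moreover, uniformly in $i$ and $x$,
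\[
\beta=\alpha-(\oo\cdot\rr)\,\frac{v_n^i(x)}n+O(1/n).
\]
\item[(iii)] The whole sequence $(\uu_n)$ converges for every initial datum if and only if $d=1$.
\end{itemize}
\end{theorem}

We argue on limit orbits, as is customary for large time problems \cite{BS,CLLN}. Step 2 is an evolutive version of an observation of \cite{DZ}: the maximum of the difference between a subsolution and a supersolution is attained by all components at the same point.

\begin{proof}
\textbf{Step 1: reduction to the critical level.} We have
\[
\sum_{j\le i}a_{ij}(n+b_j)+\sum_{j>i}a_{ij}(n-1+b_j)=(A\mathbf b)_i+r_i=\oo\cdot\rr .
\]
Hence $(\uu_n)$ satisfies \eqref{algo} with right--hand side $\beta$. In particular it is bounded, which gives the formula for $\beta$. From now on $\alpha=\beta$, so that $\uu_n=\vv_n$.

\smallskip
\textbf{Step 2: the increments tend to zero.} By the Ascoli--Arzel\`a theorem and stability, any sequence of integers tending to $+\infty$ has a subsequence $(n_j)$ such that $w_{s+n_jm}$ converges uniformly to some $\hat w_s$ for every $s\in\Z$, and $\hat w$ is an orbit on $\Z$.

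Fix a cycle of weight $q$. By Lemma \ref{comparison}, $\max_{i,x}(v^i_{n+q}-v_n^i)$ decreases to a limit $M$. So $z_s=\hat w_{s+qm}-\hat w_s$ is at most $M$ for all $s$, and $z_s(x)=M$ for some $s$ and $x$. Whenever $z_s(x)=M$, Lemma \ref{comparison} gives $M\le(Pz)_s(x)$. Hence $z_t(x)=M$, at the same point $x$, for all $t$ with $s\to t$.

We follow a path up to an index $t$ congruent to a vertex of the cycle, and then use \eqref{lift} repeatedly. This yields $z_{t-kqm}(x)=M$ for all $k\ge0$, and therefore
\[
\hat w_t(x)-\hat w_{t-kqm}(x)=kM\qquad\text{for all }k\ge1 .
\]
Since $\hat w$ is bounded, $M=0$. The same argument applies to $\vv_n-\vv_{n+q}$, so $\|\vv_{n+q}-\vv_n\|\to0$. The integers $k$ with $\|\vv_{n+k}-\vv_n\|\to0$ form a group, which consequently contains $d$. This completes the proof of (ii).

\smallskip
\textbf{Step 3: the limit.} Take a limit orbit along multiples $n_j$ of $d$, and write it as $(\hat\vv_n)$. It has period $d$ by Step 2. The quantity $\|\vv_n-\hat\vv_n\|$ is nonincreasing by Lemma \ref{comparison}, and tends to $0$ along $(n_j)$. It therefore tends to $0$. By periodicity and \eqref{delay}, the equations \eqref{algo} satisfied by the functions $\hat v^i_{\sigma_i}$ say that $(\hat v^1_{\sigma_1},\dots,\hat v^m_{\sigma_m})$ is a critical solution. This proves (i), and the convergence of the whole sequence if $d=1$.

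Finally, let $d>1$ and let $\VV$ be a critical solution. Set $v_n^i=V_i+1$ if $n\equiv\sigma_i$ modulo $d$, and $v_n^i=V_i$ otherwise. By \eqref{delay} this sequence satisfies \eqref{algo}, and it does not converge.
\end{proof}

\section{Rates for the scalar reduction}\label{rates}

By Step 1 above there is no loss in taking $\alpha=\beta$, which we do in the rest of the paper. We call
\[
\Delta_n=\|\vv_{n+d}-\vv_n\|
\]
the \emph{residual}. The name is justified by \eqref{algo} and \eqref{delay}: the function in Theorem \ref{conv}(i) solves the critical system up to an error of at most $\max_ia_{ii}\,\Delta_{nd-1}$.

\begin{theorem}\label{rate}
Assume {\rm(H1), (H2), (A)}. Then $\Delta_n=o(n^{-\gamma})$, where
\begin{itemize}
\item[(i)] $\gamma=\dfrac1{2\ell}$ if {\rm(H3)} holds;
\item[(ii)] $\gamma=\dfrac1{\ell+1}$ if {\rm(H4)} holds;
\item[(iii)] $\gamma=\max\Big\{\dfrac1{N+1},\dfrac{N+2}{(\ell+1)N+2}\Big\}$ if {\rm(H4)} holds and $\vv_0$ is a critical subsolution.
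\end{itemize}
In particular these estimates hold with $m$ in place of $\ell$.
\end{theorem}

The proof needs some preparation. We assume (H3), and denote by $S$ a Lipschitz constant of all the $F_s(x,\cdot)$ on $\{|p|\le L\}$. By Lemma \ref{doubling}(ii), the difference $z$ of an $L$--Lipschitz suborbit and an $L$--Lipschitz superorbit satisfies
\begin{equation}\label{linear}
z_s(x)-S|p|\le(Pz)_s(x)\qquad\text{for }p\in D^+z_s(x).
\end{equation}
We fix a cycle with at most $\ell$ edges and weight $q$, and set
\[
Q=qm,\qquad n_0=q+m+1,\qquad\kappa_0=4\sup_n\|\vv_n\| .
\]
In this section $c$ and $C$ denote positive constants depending only on $N,A,L,S,\kappa_0$. The following lemma is a quantitative form of Step 2 above.

\begin{lemma}\label{key}
Let $e_s\ge0$ and $\zeta_s$, for $s>nm$, be $4L$--Lipschitz functions. Let $\eps>0$ and $0<\kappa\le\kappa_0$. Assume that
\begin{align}
e_s+S|De_s|&\ge(Pe)_s+\eps\sum_tP_{st}(\zeta_t-\zeta_s)^2&&\text{for }s>(n+1)m,\label{key1}\\
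e_s+e_{s-Q}+|\zeta_s-\zeta_{s-Q}|&\ge\kappa&&\text{for }s>(n+q)m,\label{key2}
\end{align}
the first inequality being meant in the viscosity sense. Then
\[
e_s\ge c\min\{\kappa^\ell,\eps\kappa^{\ell+1}\}\qquad\text{for }s>(n+n_0)m .
\]
\end{lemma}

\begin{proof}
We view all functions as periodic on $\R^N$. We first note that, for continuous $e\ge0$, $\delta>0$ and $0<\rho\le1$,
\begin{equation}\label{harnack}
e+S|De|\ge\delta\ \text{ in }B(y,\rho)\quad\Longrightarrow\quad e(y)\ge\frac{\delta\rho}{1+2S}.
\end{equation}
Indeed, $\phi(x)=\delta(\rho^2-|x-y|^2)/(\rho+2S\rho)$ satisfies $\phi+S|D\phi|\le\delta$ in the ball and vanishes on its boundary. Hence $e-\phi$ cannot have a negative minimum on the closed ball.

Let $s>(n+q+1)m$ be congruent to a vertex of the cycle, and consider the path \eqref{lift}, where $2\le k\le\ell$. Let $x$ be a minimum point of $e_s$. Since $0\in D^-e_s(x)$, \eqref{key1} gives
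\begin{equation}\label{first}
e_s(x)\ge c\,e_{s_1}(x)+c\,\eps\,(\zeta_{s_1}-\zeta_s)^2(x).
\end{equation}
By \eqref{key2}, one of the $k+2$ functions
\[
e_s,\qquad e_{s_k},\qquad|\zeta_{s_{i+1}}-\zeta_{s_i}|\quad(0\le i\le k-1)
\]
is at least $\kappa/(\ell+2)$ at $x$. It is then at least $c\kappa$ on $B(x,\ell\rho)$, for some $\rho=c\kappa\le1$. If this function is $e_s$, then $e_s(x)\ge c\kappa$.

If it is $e_{s_k}$, the right--hand side of \eqref{key1} at the index $s_{k-1}$ is at least $c\kappa$ on $B(x,\ell\rho)$. We apply \eqref{harnack} and \eqref{key1} successively at the indices $s_{k-1},\dots,s_1$. Each application reduces the radius by $\rho$ and multiplies the lower bound by $c\kappa$. We get $e_{s_1}(x)\ge c\kappa^k$, and so $e_s(x)\ge c\kappa^k$ by \eqref{first}.

If it is $|\zeta_{s_{i+1}}-\zeta_{s_i}|$, the right--hand side of \eqref{key1} at the index $s_i$ is at least $c\eps\kappa^2$ on $B(x,\ell\rho)$. Now $i$ applications of \eqref{harnack}, followed by \eqref{first}, give $e_s(x)\ge c\eps\kappa^{i+2}$, and $i+2\le\ell+1$.

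As $\kappa\le\kappa_0$, the claimed bound holds for this $s$ in all cases. To reach the other indices, note that \eqref{key1} at a minimum point gives $\min e_s\ge c\min e_t$ whenever $s\to t$. From any $s>(n+n_0)m$, a path of fewer than $m$ steps leads to an index of the kind just treated.
\end{proof}

For an integer $K\ge1$ we set
\[
\omega_n(K)=\max_{1\le k\le K}\|\vv_{n+kq}-\vv_n\| .
\]

\begin{proposition}\label{local}
Let $n\ge n_0$, $K\ge1$ and $\omega=\omega_n(K)$. Then
\begin{align}
\|\vv_{2n+q}-\vv_{2n}\|&\le C\Big(\frac\omega K+\Big(\frac{\omega^{\ell+1}}n\Big)^{\frac1{2\ell}}\Big)&&\text{under {\rm(H3)}},\label{loc1}\\
\|\vv_{2n+q}-\vv_{2n}\|&\le C\Big(\frac\omega K+\Big(\frac{\omega^2}n\Big)^{\frac1{\ell+1}}\Big)&&\text{under {\rm(H4)}}.\label{loc2}
\end{align}
\end{proposition}

For \eqref{loc1} we estimate the differences between all pairs of iterates at once, in the spirit of \cite{CL,BB}. For \eqref{loc2} we add a square to the quantity to be estimated, as in Bernstein's method.

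\begin{proof}
We may assume $\omega>0$. By \eqref{mono}, $|w_{s+kQ}-w_s|\le\omega$ for all $s>nm$ and $0\le k\le K$. We set $j_*=\lfloor n/n_0\rfloor\ge n/(2n_0)$.

\smallskip
\textbf{Proof of \eqref{loc1}.} Fix a sign and let $z^k_s=\pm(w_{s+kQ}-w_s)$. These functions satisfy \eqref{linear} and the identity
\begin{equation}\label{four}
z_s^k+z_{s-Q}^k=z_{s-Q}^{k+1}+z_s^{k-1}.
\end{equation}
Take an integer $1\le R\le K$ and set $\kappa=2\omega/R^2$. With $c$ the constant of Lemma \ref{key}, define
\[
\phi_j(k)=(\omega-jc\kappa^\ell)_++\omega\,\frac{k(2R-k)}{R^2}.
\]
We claim that $z_s^k\le\phi_j(k)$ for $0\le k\le R$ and $s>(n+jn_0)m$. This is clear if $j=0$, if $k=0$, or if $k=R$. Assume the claim for $j$, and let $0<k<R$. The functions $e_s=\phi_j(k)-z_s^k$ are nonnegative for $s>(n+jn_0)m$, and satisfy \eqref{key1} with $\zeta=0$. By \eqref{four},
\[
e_s+e_{s-Q}\ge2\phi_j(k)-\phi_j(k+1)-\phi_j(k-1)=\kappa\qquad\text{for }s>(n+jn_0+q)m .
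\]
Lemma \ref{key}, with $\eps=1/\kappa$, gives $e_s\ge c\kappa^\ell$ for $s>(n+(j+1)n_0)m$. This implies the claim for $j+1$.

The first term of $\phi_{j_*}$ vanishes when $R\le R_*:=c'(n\omega^{\ell-1})^{1/(2\ell)}$, for a suitable constant $c'$. For such $R$, the claim with $k=1$ gives $\|\vv_{2n+q}-\vv_{2n}\|\le2\omega/R$. If $R_*\ge1$ we choose $R=\min\{K,\lfloor R_*\rfloor\}$. Otherwise we use the trivial bound $\omega\le\omega/R_*$. In both cases \eqref{loc1} follows.

\smallskip
\textbf{Proof of \eqref{loc2}.} Set
\[
\theta=\frac\omega K+\Big(\frac{\omega^2}n\Big)^{\frac1{\ell+1}},\qquad\eps=\frac\theta{4\omega^2}.
\]
We may assume $\theta\le\omega$. Let $(u_s,y_s)$ denote either $(w_{s+Q},w_s)$ for all $s$, or $(w_s,w_{s+Q})$ for all $s$. Define
\[
\tilde w_s=\frac1K\sum_{k=1}^Kw_{s+kQ},\qquad z=u-y,\qquad\zeta=\tilde w-y,\qquad g=z+\eps(\zeta+\omega)^2 .
\]
For $s>nm$ we have $|z_s|\le\omega$ and $|\zeta_s|\le\omega$. Hence $z_s\le g_s\le z_s+\theta$, and $g_s$ is $4L$--Lipschitz.

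Let $s>(n+1)m$ and $p\in D^+g_s(x)$. Put $\mu=2\eps(\zeta_s(x)+\omega)\ge0$. The function $g_s-(z_s+\mu\zeta_s)$ has a minimum at $x$, so $p\in D^+(z_s+\mu\zeta_s)(x)$. Moreover
\[
z+\mu\zeta=(1+\mu)\Big(\frac{u+\mu\tilde w}{1+\mu}-y\Big),
\]
and the fraction is a suborbit by (H4), being a convex combination of orbits. Thus $z+\mu\zeta$ satisfies \eqref{linear}. At the point $x$ we have
\[
g_t-g_s=(z_t+\mu\zeta_t)-(z_s+\mu\zeta_s)+\eps(\zeta_t-\zeta_s)^2 ,
\]
and we conclude that, at $x$,
\begin{equation}\label{bernstein}
g_s-S|p|\le(Pg)_s-\eps\sum_tP_{st}(\zeta_t-\zeta_s)^2 .
\end{equation}

Let $M_j=\sup\{g_s(x):x\in\T^N,\ s>(n+jn_0)m\}$. This sequence is nonincreasing and at most $2\omega$. Suppose $M_j\ge4\theta$, and set $e_s=M_j-g_s$. By \eqref{bernstein}, condition \eqref{key1} holds with $n+jn_0$ in place of $n$. To check \eqref{key2}, note that $y_s-y_{s-Q}$ equals $z_{s-Q}$ or $-z_s$, while
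\[
|\tilde w_s-\tilde w_{s-Q}|=\frac{|w_{s+KQ}-w_s|}K\le\theta .
\]
Therefore
\[
|\zeta_s-\zeta_{s-Q}|\ge\min\{z_s,z_{s-Q}\}-\theta\ge M_j-2\theta-e_s-e_{s-Q},
\]
and \eqref{key2} holds with $\kappa=M_j/2$. Since $\eps\kappa\le1$, Lemma \ref{key} yields
\[
M_{j+1}\le M_j-c\,\eps M_j^{\ell+1}.
\]
If $M_{j_*}\ge4\theta$, it follows that $M_{j+1}^{-\ell}\ge M_j^{-\ell}+c\eps$ for all $j<j_*$. Then $M_{j_*}^{-\ell}\ge c\eps n\ge c\theta^{-\ell}$, by the choice of $\theta$. So $M_{j_*}\le C\theta$ in any case. Hence $z_s\le C\theta$ for $s>2nm$, and the two choices of $(u,y)$ give \eqref{loc2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
The integer $d$ is an integer combination of weights of cycles with at most $\ell$ edges. Listing the positive terms first, and using the triangle inequality and \eqref{mono}, we bound $\Delta_n$ by a fixed finite sum of terms $\|\vv_{n+q}-\vv_n\|$. It is enough to estimate one of them and, by \eqref{mono}, to do so along the multiples of $4$.

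Step 3 of the proof of Theorem \ref{conv} shows that $(\vv_n)$ is asymptotic to a $d$--periodic sequence. As $d$ divides $q$, we have $\sup_K\omega_n(K)\to0$. Letting $K\to\infty$ in \eqref{loc1} and \eqref{loc2}, we obtain (i) and (ii).

In case (iii), Lemma \ref{comparison} gives $\vv_0\le\vv_1$, and then $\vv_n\le\vv_{n+1}$ for all $n$. So $\vv_n$ increases uniformly to a limit $\VV$. Set $\delta_n=\|\VV-\vv_n\|$. For $n\ge1$ and integers $0\le j\le n/(Kq)$, the functions
\[
\vv_{n+(j+1)Kq}-\vv_{n+jKq}
\]
are nonnegative and $2L$--Lipschitz, and their sum is at most $\delta_n\one$. By \eqref{mono}, each has norm at least $\|\vv_{2n+Kq}-\vv_{2n}\|=\omega_{2n}(K)$. Each therefore has a component whose integral is at least $c\,\omega_{2n}(K)^{N+1}$. There are at least $n/(Kq)$ such functions, so
\begin{equation}\label{volume}
\omega_{2n}(K)^{N+1}\le C\delta_nK/n .
\end{equation}
The choice $K=1$ gives the rate $o(n^{-1/(N+1)})$, which is the assertion if $\ell\ge N+2$. If $\ell<N+2$, set $\Theta=(\ell+1)N+2$ and $K=\lceil n^{(N+2-\ell)/\Theta}\rceil$. Then \eqref{volume} gives $\omega_{2n}(K)=o(n^{-\ell/\Theta})$. We use \eqref{loc2} with $2n$ in place of $n$. Since $2\ell+\Theta=(\ell+1)(N+2)$, both terms on its right--hand side are $o(n^{-(N+2)/\Theta})$.
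\end{proof}

\section{Optimality of the rates}\label{optimal}

\begin{theorem}\label{sharp}
Let $A$ satisfy {\rm(A)}, and let $(\eps_n)$ be positive numbers tending to $0$. Consider one of the cases of Theorem \ref{rate}, with $N\ge4$ in case {\rm(i)} and $N\ge2$ in cases {\rm(ii), (iii)}. Let $\gamma$ be the corresponding exponent, computed with $\lambda$ in place of $\ell$. Then there are Hamiltonians and an initial datum, satisfying the assumptions of that case, such that
\[
\Delta_n\ge\eps_n\,n^{-\gamma}\qquad\text{for infinitely many }n .
\]
\end{theorem}

Theorem \ref{rate} is thus optimal for every matrix with $\lambda=\ell$. By Remark \ref{matrices}, this proves the optimality statements of the Introduction.

We will construct $m$--periodic sequences $F_s$ and take $H_i=a_{ii}F_i$, checking that $\beta=0$. Each example contains infinitely many disjoint regions, and each region carries a slow wave which survives for a very long time. The waves are detected by the following criterion.

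\begin{lemma}\label{criterion}
Let $w$ be an orbit, and $J$ a positive multiple of $d$. Let $\underline w$, $\overline w$ be a suborbit and a superorbit for $m<s\le s_*$, with $\underline w_s\le w_s\le\overline w_s$ for $1\le s\le m$. Assume
\[
\max(\underline w_{s+Jm}-\overline w_s)\ge\delta\qquad\text{for }1\le s\le s_*-Jm .
\]
If $n=\lfloor s_*/(3m)\rfloor$ is at least $J$, then $\Delta_n\ge\delta/J$.
\end{lemma}

\begin{proof}
By Lemma \ref{comparison}, $\underline w_s\le w_s\le\overline w_s$ for $s\le s_*$. Taking $s=nm+1$ and using \eqref{mono}, we get $\delta\le\|\vv_{n+J}-\vv_n\|\le J\Delta_n$.
\end{proof}

We denote the mean lag by $\bar r_s=\sum_tP_{st}(s-t)$. It is $m$--periodic in $s$ and lies in $[1,m]$. We also note that
\begin{equation}\label{room}
(\lambda-1)\bar r\le m-1 .
\end{equation}

\subsection{Convex Hamiltonians}

We start with a linear transport problem on a circle. Its vector fields act like the flashing ratchets of statistical physics \cite{Reimann}: each iteration moves the profile by one notch, with almost no dispersion.

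\begin{lemma}\label{ratchet}
Let $2\le k\le\lambda$ and $J\ge1$ be integers, and let $0<h<\rho$. Set $\omega=Jmh$, and let $\Lambda\ge2\omega$ be an integer multiple of $\omega$. There are continuous functions $b_s=b_{s+m}$ and Lipschitz functions $Y_s$ on $\R/\Lambda\Z$, for $s\in\Z$, such that $|b_s|\le2m\rho$, $|Y_s|\le\omega$, $|Y_s'|\le8m$ and
\begin{gather}
|Y_s+b_sY_s'-(PY)_s|\le\eta:=8\pi m^3\rho^{1-k}\,\frac{h^{k+1}}\omega\qquad\text{a.e.},\label{rat1}\\
Y_{s+m}-Y_s\ge-\frac{mh\omega}\Lambda,\qquad\max(Y_{s+Jm}-Y_s)\ge\frac\omega2 .\label{rat2}
\end{gather}
\end{lemma}

\begin{proof}
Set $T=mh$, $\tau=\bar rh$ and $\eps=h/\rho<1$. By \eqref{room}, $(k-1)\tau\le T-h$. Let $\psi$ be the $T$--periodic function which interpolates linearly the values
\[
\psi(i\tau)=\eps^{k-i}\quad(0\le i\le k-1),\qquad\psi(T-h/2)=1,\qquad\psi(T)=\eps^k .
\]
We claim that
\begin{equation}\label{psi}
\int_\xi^{\xi+\tau}\psi\le\frac{2\tau}\eps\,\psi(\xi)\qquad\text{for all }\xi .
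\end{equation}
If $\xi=(i+u)\tau$ with $0\le i\le k-2$ and $u\in[0,1]$, the integral is at most $\tau\eps^{k-i-1}+u\tau\eps^{k-i-2}$, while $\psi(\xi)\ge\max\{\eps^{k-i},u\eps^{k-i-1}\}$. If $(k-1)\tau\le\xi\le T-h/2$, the integral is at most $\tau$, while $\psi(\xi)\ge\eps$. If $T-h/2\le\xi\le T$, it is at most $\tau\psi(\xi)+\tau\eps^{k-1}$, while $\psi(\xi)\ge\eps^k$. This proves \eqref{psi}.

Let $\Phi(\xi)=T\int_0^\xi\psi\big/\int_0^T\psi$. Since $\int_0^T\psi\ge h/4$, we have
\[
0<\Phi'\le4m,\qquad\Phi(\xi+T)=\Phi(\xi)+T,\qquad\Phi(0)=0,\qquad\Phi(\tau)\le4m\tau\eps^{k-1}.
\]
We define
\[
\varphi_s(\xi)=\Phi(\xi-sh),\qquad b_s=\frac{(P\varphi)_s-\varphi_s}{\varphi_s'} .
\]
Then $\varphi_{s+m}=\varphi_s-T$, so $b_{s+m}=b_s$. The function $b_s$ is continuous and $T$--periodic, and \eqref{psi} gives $0\le b_s\le2\tau/\eps\le2m\rho$.

Let $f_0$ be the $\Lambda$--periodic $C^1$ function with $f_0(0)=0$ and
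\[
f_0'(\xi)=\frac\omega\Lambda-2\sin^2\frac{\pi\xi}\omega\quad\text{on }[0,\omega],\qquad f_0'(\xi)=\frac\omega\Lambda\quad\text{on }[\omega,\Lambda].
\]
Let $f$ be its piecewise affine interpolation with nodes $T\Z$. Then $|f|\le\omega$, $-2\le f'\le\omega/\Lambda$ and $f(0)-f(\omega)\ge\omega/2$. The jumps of $f'$ have size at most $2\pi T/\omega$. We set $Y_s=f(\varphi_s)$. The bounds on $Y_s$ and $Y_s'$ are clear. Moreover \eqref{rat2} follows from $Y_{s+m}=f(\varphi_s-T)$ and $Y_{s+Jm}=f(\varphi_s-\omega)$.

If $\xi-sh\notin T\Z$, then at $\xi$
\[
Y_s+b_sY_s'-(PY)_s=-\sum_tP_{st}\big[f(\varphi_t)-f(\varphi_s)-f'(\varphi_s)(\varphi_t-\varphi_s)\big].
\]
For $s\to t$, the interval $[\xi-sh,\xi-th]$ has length at most $\tau<T$. If it contains no point of $T\Z$, the bracket vanishes. If it contains $iT$, the bracket is bounded in absolute value by $(2\pi T/\omega)(\varphi_t-iT)\le(2\pi T/\omega)\Phi(\tau)\le\eta$. This proves \eqref{rat1}.
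\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} in cases {\rm(ii)} and {\rm(iii)}]
\textbf{Step 1: a wave in a ball.} Let $B\subset\T^N$ be a closed ball of radius $\rho\le1/(12m)$. Let $\nu:\T^N\to[0,1]$ be smooth, supported in the interior of $B$, equal to $1$ on the concentric ball of radius $\rho/2$, with $|D\nu|\le4/\rho$.

Take $k,J,h$ as in Lemma \ref{ratchet}, with $\omega=Jmh\le c_0\rho$, where $c_0$ is the constant of Lemma \ref{tube}. That lemma provides a curve $\Gamma$ in the smaller ball, a number $\Lambda$ and a map $\xi$. Let $b_s,Y_s,\eta$ be given by Lemma \ref{ratchet}. We set
\[
\mu=\Big(1-\frac{\dist(\cdot,\Gamma)}\omega\Big)_+,\qquad
X_s=\min\Big\{1,\Big(2-\frac{\dist(\cdot,\Gamma)}\omega\Big)_+\Big\}\,b_s(\xi)\,\frac{D\xi}{|D\xi|^2}.
\]
The field $X_s$, extended by zero, is continuous, and $|X_s|\le6m\rho\le1/2$. Moreover $X_s\cdot D\mu=X_s\cdot D\nu=0$ a.e. For a parameter $\kappa\ge0$, define
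\[
G_s(x,p)=X_s(x)\cdot p-\kappa\,\bar r_s\,\nu(x),\qquad W_s^\pm=\mu\,Y_s(\xi)+(\kappa\pm\eta)\,s\,\nu .
\]
For every $s\in\Z$ we have, almost everywhere,
\[
W_s^\pm+G_s(x,DW_s^\pm)-(PW^\pm)_s=\mu\,\big(Y_s+b_sY_s'-(PY)_s\big)(\xi)\pm\eta\,\bar r_s\,\nu .
\]
Since $\mu\le\nu$, \eqref{rat1} shows that $W^-$ is a suborbit and $W^+$ a superorbit for the affine Hamiltonians $G_s$. Let
\[
s_*=\min\Big\{\frac\omega{8\eta},\frac\rho{2\kappa}\Big\},\qquad R=16m+8,
\]
where the second term of the minimum is omitted if $\kappa=0$. For $0\le s\le s_*$ we have $(\kappa+\eta)s\le\rho$. Hence $W_s^\pm$ is $R$--Lipschitz and $|W_s^\pm|\le2\rho\nu$. By \eqref{rat2},
\begin{equation}\label{gap}
\max_\Gamma\,(W^-_{s+Jm}-W_s^+)\ge\frac\omega2-2\eta s_*\ge\frac\omega4\qquad\text{for }1\le s\le s_*-Jm .
\end{equation}

\smallskip
\textbf{Step 2: choice of the parameters.} We keep $\rho$ fixed and let $h\to0$. The symbol $\asymp$ means equality up to factors bounded above and below independently of $h$.

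In case (ii) we take $k=\lambda$, $\kappa=0$, and for $J$ the largest multiple of $d$ with $Jmh\le c_0\rho$. Then $\omega\asymp1$ and $s_*\asymp h^{-\lambda-1}$.

In case (iii) we take
\[
k=\min\{\lambda,N+2\},\qquad J=d\,\big\lceil h^{\frac k{N+2}-1}\big\rceil,\qquad\kappa=\eta+\frac{h\omega^N}{c_0\rho^N}.
\]
Here $\gamma=(N+2)/((k+1)N+2)$. We have $\omega^{N+2}\asymp h^k$, and hence $\eta/\omega\asymp\kappa\asymp h\omega^N\asymp h^{1/\gamma}$. Moreover $\kappa-\eta\ge h\omega/\Lambda$ by Lemma \ref{tube}. So \eqref{rat2} gives
\begin{equation}\label{increasing}
W^-_{s+m}\ge W^-_s\qquad\text{for all }s\in\Z .
\end{equation}

In both cases $s_*\asymp h^{-1/\gamma}$, with $\gamma<1$, and $J=O(1/h)$. Thus $n=\lfloor s_*/(3m)\rfloor$ tends to infinity and $h\asymp n^{-\gamma}$. For $h$ small enough,
\begin{equation}\label{choice}
n\ge J,\qquad\kappa\le\rho,\qquad mh/4\ge\eps_nn^{-\gamma}.
\end{equation}

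\smallskip
\textbf{Step 3: gluing.} Take disjoint closed balls $B^j$ with radii $\rho_j\le1/(12m)$, $\rho_j\to0$. In each of them perform the construction, with $h_j$ so small that \eqref{choice} holds and $n_j\ge j$. Define
\[
F_s(x,p)=\sum_jG^j_s(x,p)+(|p|-R)_+,\qquad w_s=\sum_jW_s^{j,-}\quad(1\le s\le m).
\]
The $F_s$ are continuous because $\rho_j\to0$, and they are convex and coercive. The initial datum $\vv_0=(w_1,\dots,w_m)$ is $R$--Lipschitz.

Set $R'=2(R+m)$. Then $F_s(x,p)\ge0$ if $|p|=R'$, and also if $x$ is not interior to any $B^j$. For $x_0\in\partial B^1$, the function $R'\dist(\cdot,x_0)\one$ is therefore a supersolution at the level $0$. The zero function is a subsolution. So $\beta=0$ by Proposition \ref{critical}.

In case (iii), write the suborbit inequalities of $W^{j,-}$ for $1\le s\le m$. By \eqref{increasing}, they remain true if each $W_t^{j,-}$ with $t\le0$ is replaced by $W^{j,-}_{t+m}$. Hence $\vv_0$ is a critical subsolution almost everywhere, and so in the viscosity sense.

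Fix $j$ and set
\[
\underline w_s=W_s^{j,-}-\sum_{i\ne j}2\rho_i\nu_i,\qquad\overline w_s=W_s^{j,+}+R'\dist(\cdot,B^j).
\]
For $1\le s\le m$ they enclose $w_s$, because $|W_s^{i,-}|\le2\rho_i\nu_i$ and $w_s$ is $R$--Lipschitz and vanishes on $\partial B^j$. Let $m<s\le s_*^j$. The function $\underline w_s$ is $R$--Lipschitz and satisfies the suborbit inequality a.e. This follows from Step 1 in $B^j$, and from $X_s^i\cdot D\nu_i=0$ and $\kappa_i\ge0$ elsewhere. The superorbit inequality for $\overline w_s$ holds in the interior of $B^j$ by Step 1. At the other points $\overline w_t$ does not depend on $t$, so we only need $F_s\ge0$ on $D^-\overline w_s$. This is true on $\partial B^j$, and also outside $B^j$, where subgradients have norm $R'$.

Lemma \ref{criterion}, \eqref{gap} and \eqref{choice} now give $\Delta_{n_j}\ge mh_j/4\ge\eps_{n_j}n_j^{-\gamma}$ for every $j$.
\end{proof}

\begin{rem}\label{slow}
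The same example shows that the distance to the limit $\VV$ has no rate, even in case (iii). For $n=n_j$ and $s=nm+1$ we have, on the $j$--th curve,
\[
V_1-v^1_n\ge w_{s+nm}-w_s\ge W^{j,-}_{s+nm}-W_s^{j,+}\ge\kappa_jnm-3\omega_j .
\]
As $h_j\to0$ with $\rho_j$ fixed, we have $\kappa_jn_j\asymp1$, $\omega_j\to0$ and $n_j\to\infty$. Choosing each $h_j$ small enough, we get $\|\VV-\vv_{n_j}\|\ge\eps_{n_j}$ for all $j$.
\end{rem}

\subsection{Nonconvex Hamiltonians}

Here we proceed in the opposite order. We first write down two sequences of functions, and then find Hamiltonians for which they are a suborbit and a superorbit. The last step uses McShane's extension formula.

\begin{lemma}\label{block}
There is a constant $C_1$, depending only on $m$, with the following property. Let $J$ be a large integer, $h=1/(4Jm)$ and $s_*=h^{-2\lambda}/C_1$. There are continuous functions $G_s=G_{s+m}$ on $\T^3\times\R^3$, bounded by $C_1$ and $C_1$--Lipschitz in $p$, which admit a suborbit $W^-$ and a superorbit $W^+$ on $\Z$. For $0\le s\le s_*$, the functions $W_s^\pm$ are bounded by $C_1$ and $C_1$--Lipschitz, and
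\[
W_s^-\le W_s^+,\qquad\max(W^-_{s+Jm}-W_s^+)\ge1/2 .
\]
\end{lemma}

\begin{proof}
All constants in this proof depend only on $m$.

\smallskip
\textbf{Step 1: two potential wells.} Let $k\ge2$ be an integer and $0<\tau<1/(4k)$. Consider the convex piecewise affine function on $\R$ which vanishes at $0$ and has slope
\[
-1\ \text{ on }(-\infty,0),\qquad\tau^{k-1-i}\ \text{ on }(i\tau,(i+1)\tau)\ \ (0\le i\le k-2),\qquad1\ \text{ on }((k-1)\tau,\infty).
\]
Let $E_{\tau,k}:\T\to[0,1]$ be the minimum of its integer translates. It is at least the distance to the arc $[0,(k-1)\tau]$, which we call its floor. By a limiting slope at $y$ we mean a limit of elements of $D^-E_{\tau,k}(y_n)$ with $y_n\to y$. Outside the floor, limiting slopes are $\pm1$. For any limiting slope $a$ at any point $y$,
\begin{equation}\label{well}
E_{\tau,k}(y+u)\le k|a|+\tau^k\qquad\text{for }0\le u\le\tau .
\end{equation}
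This is clear outside the floor and at $y=0$. If $y\in(i\tau,(i+1)\tau]$ with $0\le i\le k-2$, then $a\ge\tau^{k-1-i}$ and the left--hand side is at most $(i+2)\tau\cdot\tau^{k-2-i}$.

We use the wells $E=E_{\bar rh,\,2\lambda}$ and $\tilde E=E_{\bar rh^2,\,\lambda}$, with floors $I$ and $\tilde I$. For both, the last term in \eqref{well} is at most $Ch^{2\lambda}$. By \eqref{room}, $\tilde I$ has length at most $(m-1)h^2$.

\smallskip
\textbf{Step 2: the two sequences.} Let $\chi,\tilde\chi:\T\to[0,1]$ be smooth and equal to $1$ near $I$, $\tilde I$ respectively. We take them supported within distance $h$ of $I$ and $h^2/3$ of $\tilde I$, with $|\chi'|\le C/h$ and $|\tilde\chi'|\le C/h^2$. Set $Z(y)=\exp(2\pi\mathrm iy)$ and define the complex functions
\[
\xi_s(y)=\chi(y-sh)\big(Z(sh)-Z(y)\big),\qquad
\Xi_s(x_2,x_3)=\sum_{\substack{0\le t<h^{-2}\\ t\equiv s\ (\mathrm{mod}\ m)}}\tilde\chi(x_3-th^2)\,\xi_t(x_2).
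\]
The terms of the sum have disjoint supports. Therefore
\[
|\xi_s|+|\Xi_s|\le Ch,\qquad|\xi_s'|\le C,\qquad|D\Xi_s|\le C/h .
\]
It follows that the smooth functions on $\T^3$
\[
U_s^-=\operatorname{Im}\Big[Z(sh-x_2)+\xi_s(x_1)\,\overline{\Xi_s(x_2,x_3)}\Big],\qquad
U_t^+=\operatorname{Im}\big[Z(x_1-x_2)-Z(x_1-th)\big]
\]
are bounded in $C^1$, independently of $h$. From now on $s\equiv t$ modulo $m$. A direct expansion gives
\begin{align*}
\mathcal R_{s,t}&:=\sin\big(2\pi(s-t)h\big)-U_s^-+U_t^+\\
&\phantom:=\operatorname{Im}\Big[\big(Z(sh)-Z(x_1)\big)\overline{\big(Z(th)-Z(x_2)\big)}-\xi_s(x_1)\,\overline{\Xi_s(x_2,x_3)}\Big].
\end{align*}
Hence $\mathcal R_{s,t}$ vanishes in a neighborhood of the box
\[
\mathcal B_{s,t}=(sh+I)\times(th+I)\times(th^2+\tilde I).
\]
Fix a constant $K$ with $|D\mathcal R_{s,t}|\le K-1$, and define
\begin{gather*}
\underline W_s=U_s^--KE(x_1-sh),\qquad\overline W_t=U_t^++KE(x_2-th)+K\tilde E(x_3-th^2),\\
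\mathcal E_{s,t}=E(x_1-sh)+E(x_2-th)+\tilde E(x_3-th^2).
\end{gather*}
The functions $\underline W_s$, $\overline W_t$ are uniformly bounded and Lipschitz. They are periodic in the index with period $h^{-2}$, which is a multiple of $m$. Since $|\mathcal R_{s,t}|\le(K-1)\dist(\cdot,\mathcal B_{s,t})\le(K-1)\mathcal E_{s,t}$, the function
\[
e_{s,t}:=\sin\big(2\pi(s-t)h\big)-\underline W_s+\overline W_t=\mathcal R_{s,t}+K\mathcal E_{s,t}
\]
satisfies $0\le e_{s,t}\le2K\mathcal E_{s,t}$. In particular its minimum is $0$. As $Jmh=1/4$, we obtain
\begin{equation}\label{order}
\underline W_s\le\overline W_s,\qquad\max(\underline W_{s+Jm}-\overline W_s)=1 .
\end{equation}

\smallskip
\textbf{Step 3: a compatibility inequality.} Let $\Sigma_s^-$ and $\Sigma_t^+$ be the closures in $\T^3\times\R^3$ of the graphs of $D^+\underline W_s$ and $D^-\overline W_t$, respectively. They are compact and nonempty. If $(x,p)\in\Sigma_s^-$ and $(x,p')\in\Sigma_t^+$, then
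\[
p'-p=D\mathcal R_{s,t}(x)+Ka,
\]
where the components of $a\in\R^3$ are limiting slopes of $E$, $E$, $\tilde E$ at $x_1-sh$, $x_2-th$, $x_3-th^2$. If $x\in\mathcal B_{s,t}$, then $D\mathcal R_{s,t}(x)=0$. If $x\notin\mathcal B_{s,t}$, then $|a|\ge1$. In both cases $|p'-p|\ge|a|$. By \eqref{well}, for $1\le r\le\bar r$,
\[
e_{s-r,t-r}(x)\le2K\mathcal E_{s-r,t-r}(x)\le S_0\big(|p'-p|+h^{2\lambda}\big)
\]
with a constant $S_0$. Set $f_s=(P\underline W)_s-\underline W_s$ and $g_t=(P\overline W)_t-\overline W_t$. Since $P_{s,s-r}=P_{t,t-r}$, we get
\begin{equation}\label{compatible}
g_t(x)-f_s(x)=\sum_rP_{s,s-r}\,e_{s-r,t-r}(x)-e_{s,t}(x)\le S_0\big(|p'-p|+h^{2\lambda}\big).
\end{equation}

\smallskip
\textbf{Step 4: the Hamiltonians.} Let $C_0$ bound all the $|f_s|$ and $|g_t|$. For $M>0$, let $G_t(x,p')$ be the smaller of $C_0$ and
\[
\min\big\{f_s(y)+S_0|p'-p|+M\dist(x,y)\ :\ s\equiv t\ (\mathrm{mod}\ m),\ (y,p)\in\Sigma_s^-\big\}.
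\]
Then $G_t=G_{t+m}$ is continuous, bounded by $C_0$, and $S_0$--Lipschitz in the momentum. We have $G_s\le f_s$ on $\Sigma_s^-$, so $W^-:=\underline W$ is a suborbit.

Set $\eta=2S_0h^{2\lambda}$. We claim that $G_t\ge g_t-\eta$ on $\Sigma_t^+$ for all $t$, if $M$ is large enough depending on $h$. Suppose not. By periodicity there are fixed $s\equiv t$, numbers $M_n\to\infty$, and points $(y_n,p_n)\in\Sigma_s^-$, $(x_n,p_n')\in\Sigma_t^+$ with
\[
f_s(y_n)+S_0|p_n'-p_n|+M_n\dist(x_n,y_n)<g_t(x_n)-\eta .
\]
Then $\dist(x_n,y_n)\to0$, and a convergent subsequence contradicts \eqref{compatible}.

Since $\bar r_t\ge1$, the claim shows that $W_t^+:=\overline W_t+\eta t$ is a superorbit. If $C_1\ge4S_0$, then $0\le\eta s\le1/2$ for $0\le s\le s_*$. The remaining assertions follow from \eqref{order}, for $C_1$ large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} in case {\rm(i)}]
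We write $\hat x=(x_1,x_2,x_3)$ and $\hat p=(p_1,p_2,p_3)$. Take disjoint closed arcs $I^j\subset\T$ of lengths $2\rho_j\to0$, and set $\mu_j=\dist(\cdot,\T\setminus I^j)$. For each $j$, apply Lemma \ref{block} with a multiple $J_j$ of $d$. As $J_j\to\infty$, the integer $n_j=\lfloor s_*^j/(3m)\rfloor$ is of order $J_j^{2\lambda}$. We can therefore choose $J_j$ so that
\[
n_j\ge\max\{j,J_j\},\qquad\frac{\rho_j}{2J_j}\ge\eps_{n_j}n_j^{-1/(2\lambda)} .
\]
Let $R=2C_1$. The functions $\mu_j(x_4)W_s^{j,\pm}(\hat x)$ are $R$--Lipschitz for $0\le s\le s_*^j$. Take a bounded Lipschitz function $\Psi$ on $\R$ with
\[
\Psi=0\ \text{ on }[-R,R],\qquad\Psi(\pm2R)=-C_1,\qquad\Psi(\pm3R)=C_1 .
\]
Define
\[
F_s(x,p)=\sum_j\mu_j(x_4)\Big[G_s^j\Big(\hat x,\frac{\hat p}{\mu_j(x_4)}\Big)+\Psi(p_4)\Big]+(|p|-3R)_+ ,
\]
where the $j$--th term is $0$ when $\mu_j(x_4)=0$. The brackets are uniformly bounded and $\rho_j\to0$, so $F_s$ is continuous. It is also coercive, and Lipschitz in $p$ uniformly in $x$. The initial datum is $w_s=\sum_j\mu_j(x_4)W_s^{j,-}(\hat x)$ for $1\le s\le m$. It is $R$--Lipschitz.

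Fix $j$ and set
\[
\underline w_s=\mu_j(x_4)W_s^{j,-}(\hat x)-2R\dist(x_4,I^j),\qquad
\overline w_s=\mu_j(x_4)W_s^{j,+}(\hat x)+3R\dist(x_4,I^j).
\]
These functions enclose $w_s$ for $1\le s\le m$. We check that they form a suborbit and a superorbit for $m<s\le s_*^j$. Let $p$ belong to $D^+\underline w_s(x)$, respectively to $D^-\overline w_s(x)$.
\begin{itemize}
\item If $x_4$ is interior to $I^j$, then $|p|\le R$, and $\hat p/\mu_j(x_4)$ belongs to $D^+W_s^{j,-}(\hat x)$, respectively to $D^-W_s^{j,+}(\hat x)$. The required inequality is that of Lemma \ref{block}, multiplied by $\mu_j(x_4)$.
\item If $x_4\in\partial I^j$, then all the $\underline w_t$ and $\overline w_t$ vanish at $x$. Moreover $|p|\le3R$, so $F_s(x,p)=0$.
\item If $x_4\notin I^j$, then $\underline w_t(x)$ and $\overline w_t(x)$ do not depend on $t$. We have $|p|=|p_4|=2R$, respectively $3R$. So $F_s(x,p)\le0$, respectively $F_s(x,p)\ge0$, by the choice of $\Psi$.
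\end{itemize}
For $y\in\partial I^1$, the last two arguments also show that $-2R\dist(x_4,y)\one$ is a subsolution and $3R\dist(x_4,y)\one$ a supersolution at the level $0$. Thus $\beta=0$. Taking $x_4$ at the midpoint of $I^j$, we see that Lemma \ref{criterion} applies with $\delta=\rho_j/2$. It gives $\Delta_{n_j}\ge\rho_j/(2J_j)\ge\eps_{n_j}n_j^{-1/(2\lambda)}$ for every $j$.
\end{proof}

\begin{rem}
We have not determined the best exponent for $N=1$, for nonconvex Hamiltonians when $N\le3$ or when the initial datum is a subsolution, or for an individual matrix with $\lambda<\ell$. Our examples are only continuous in $x$, which is the regularity required for the algorithm in \cite{SZ}. Smoother Hamiltonians may allow better rates.
\end{rem}

\appendix
\section{Long curves in a ball}

\begin{lemma}\label{tube}
Let $N\ge2$. There is $c_0\in(0,1)$, depending only on $N$, such that the following holds for $0<\omega\le c_0\rho$. Any ball of radius $\rho/2$ in $\R^N$ contains the open $3\omega$--neighborhood $U$ of a smooth simple closed curve $\Gamma$ with these properties. There are an integer multiple $\Lambda\ge\max\{2\omega,c_0\rho^N\omega^{1-N}\}$ of $\omega$ and a smooth map $\xi:U\to\R/\Lambda\Z$, surjective on $\Gamma$, such that
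\[
1/3\le|D\xi|\le2\ \text{ in }U,\qquad D\xi\cdot D\dist(\cdot,\Gamma)=0\ \text{ in }U\setminus\Gamma .
\]
\end{lemma}

\begin{proof}
The grid graph $\{1,\dots,2n\}^N$ has a Hamiltonian cycle. Indeed, ordering the last $N-1$ coordinates along a snake path, we find in it a spanning rectangular grid with an even side. We round all the corners of the cycle in the same way, and obtain a smooth simple closed curve of length at least $(2n)^N/2$. Only finitely many local configurations occur. Hence the curve has a tubular neighborhood of some radius $c_1>0$ independent of $n$.

Rescale the grid to mesh $6\omega/c_1$. Take the largest $n$ for which the cube spanned by the grid, enlarged by $3\omega$, fits in the ball. If $c_0$ is small, then $n\ge1$ and the resulting curve $\Gamma$ has length $|\Gamma|\ge2\max\{2\omega,c_0\rho^N\omega^{1-N}\}$. It has a tubular neighborhood of radius $6\omega$, and curvature at most $1/(6\omega)$.

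In $U$, the arclength coordinate of the nearest point of $\Gamma$ is therefore smooth. Its gradient has norm between $2/3$ and $2$, and is orthogonal to $D\dist(\cdot,\Gamma)$. We take $\Lambda=\omega\lfloor|\Gamma|/\omega\rfloor$, and let $\xi$ be this coordinate multiplied by $\Lambda/|\Gamma|\in[1/2,1]$.
\end{proof}

\end{document}
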